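# Long induced cycles and treewidth: Near-linear bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a sparse graph of large treewidth. How long an induced path or cycle must $G$ contain? A path of order $n$ forces an induced path of order only $(\log\log n)^{1+o(1)}$, even in 2-degenerate graphs. We show that almost nothing is lost when the long path is replaced by large treewidth. If $G$ is $d$-degenerate and has no induced cycle on more than $\ell$ vertices, then its treewidth is $O(d\ell\log\ell)$ and its clique minors have order $O(d\ell)$. The second bound is tight, and the first is tight up to the factor $\log\ell$. This improves the treewidth bound $(d\ell)^{O(\ell)}$ of Gartland, Lokshtanov, Pilipczuk, Pilipczuk and Rzążewski.

It follows that $K_{s,t}$-free graphs with no induced cycle on more than $\ell$ vertices have treewidth at most $t\cdot O(\ell\log\ell)^s$ and degeneracy at most $t\cdot O(\ell\log\ell)^{s-1}$. Both exponents are optimal as $t\to\infty$. We also deduce that a path of order $n$ forces an induced path of order $(\log n)^{\Omega(1)}$ when a biclique is excluded both as a subgraph and as an induced minor.

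## 1. Introduction

Which subgraphs force a sparse graph to have a long induced path? Galvin, Rival and Sands [GRS] proved that a long path is enough when some biclique is excluded as a subgraph. The loss, however, is doubly exponential. A path of order $n$ yields an induced path of order $(\log\log n)^{1-o(1)}$ [HMST], and there are 2-degenerate graphs where $(\log\log n)^{1+o(1)}$ cannot be exceeded [DR, CDR]. Duron, Esperet and Raymond [DER] determined the ordered patterns whose exclusion along the path raises the bound to $(\log n)^{\Omega(1)}$, and applied this to graphs excluding a topological minor. Even for outerplanar graphs, the bound is only logarithmic.

One may hope for much more if the path is replaced by a robust structure. The model is Birmelé's theorem [Bir] that a graph of treewidth $k\ge2$ has a cycle of order greater than $k$. Call a graph *$\ell$-chordal* if its induced cycles have at most $\ell$ vertices. Every graph with no induced path of order $\ell$ is $\ell$-chordal.

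Bodlaender and Thilikos [BT] bounded the treewidth of $\ell$-chordal graphs of maximum degree $\Delta$, and their bound was later improved to $O(\Delta\ell)$ [KLNS, Sey]. Much less is known when the degrees are unbounded. Weißauer [Wei] proved that $\ell$-chordal graphs excluding a biclique have bounded treewidth. For $d$-degenerate graphs, the best general bound we know of is $(d\ell)^{O(\ell)}$, due to Gartland, Lokshtanov, Pilipczuk, Pilipczuk and Rzążewski [GLPPR].

We show that maximum degree can be replaced by degeneracy at the cost of one logarithm. Every $d$-degenerate $\ell$-chordal graph $G$ satisfies
$$\operatorname{tw}(G)=O(d\ell\log\ell)\qquad\text{and}\qquad \operatorname{had}(G)=O(d\ell),$$
where $\operatorname{had}(G)$ is the order of a largest clique minor. Both parameters can be $\Omega(d\ell)$. In particular, a graph of bounded degeneracy and treewidth $k$ has an induced cycle, and hence an induced path, of order $\Omega(k/\log k)$.

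As a consequence, we obtain the exponent in Weißauer's theorem for $K_{s,t}$-free graphs as $t\to\infty$. We also show that in such graphs, average degree $d$ forces an induced cycle of order $d^{1/(s-1)-o(1)}$. For $s=2$ this was known in a sharper form [ACC+]. For larger $s$, the earlier exponents were $1/(2s)$ for paths [HMST] and $1/(2s-2)$ through induced subdivisions [HMMS]. Finally, we prove an analogue for induced minors of the polylogarithmic bound of [DER].

The proof samples paths from a multicommodity flow. Flows have been used to find induced structures before, notably by Korhonen and Lokshtanov [KL], following Matoušek's work on string graphs [Mat]. Here the structure to be found has nearly linear size, so independently sampled pieces would have many edges between them. We first trim the flow paths so that they concatenate without chords. We then choose them by a random greedy process, in which the flow destroyed is, on average, at most proportional to the number of vertices gained.

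### Organization of the paper

Section 2 collects the tools. The main result, Theorem 3.6, and its applications are proved in Section 3. Section 4 gives the matching constructions, and Section 5 discusses the remaining logarithm.

## 2. Preliminaries

Graphs and probability spaces are finite, and logarithms are binary. Throughout, $d\ge1$ and $\ell\ge3$ are integers and $D=d+1$. A graph is *$d$-degenerate* if each of its nonempty subgraphs has a vertex of degree at most $d$. It is *$K_{s,t}$-free* if it has no $K_{s,t}$ subgraph. We do not optimize constants.

We identify a path with its vertex set when convenient, and its *order* is its number of vertices. The closed neighborhood of a set $X$ is $N[X]$. Two sets $X,Y$ *touch* if $Y\cap N[X]\ne\emptyset$, and are *anticomplete* otherwise. Connected sets are nonempty.

The *load* of a random vertex set $X$ is $\max_v\Pr[v\in X]$. In the proof of the main result, degeneracy is used only through the next lemma.

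**Lemma 2.1.** *Let $X,Y$ be independent random sets of load at most $1/k$ in a $d$-degenerate graph. The expected number of pairs $(u,v)\in X\times Y$ with $u,v$ equal or adjacent is at most $D(\mathbb E|X|+\mathbb E|Y|)/k$. The same bound holds for the probability that $X$ and $Y$ touch.*

*Proof.* Orient the edges so that all outdegrees are at most $d$. In each pair counted, one vertex lies in the closed out-neighborhood of the other. Each closed out-neighborhood contains on average at most $D/k$ vertices of $X$, and at most $D/k$ vertices of $Y$. The result follows by independence. ∎

**Lemma 2.2.** *Let $P$ be an induced path and $X$ a connected set in an $\ell$-chordal graph. A subpath of $P$ with both ends in $N[X]$ and no internal vertex in $N[X]$ has order at most $\ell$.*

*Proof.* We may assume that the subpath has an internal vertex. Its ends are then nonadjacent and outside $X$. A shortest path between them with interior in $X$ completes it to an induced cycle. ∎

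The next lemma is the version of Gyárfás's path argument due to Chudnovsky, Pilipczuk, Pilipczuk and Thomassé [CPPT]. We include its short proof.

**Lemma 2.3.** *Let $G$ be $\ell$-chordal and $W\subseteq V(G)$. There is a set $Y$ of at most $\ell$ vertices such that each component of $G-N[Y]$ contains at most half of $W$.*

*Proof.* Call a set *big* if it contains more than half of $W$. We may assume that $G$ has a big component $B_0$. Choose $v_1\in B_0$.

If $G-N[\{v_1,\dots,v_i\}]$ has a big component $B_i$, then $B_i\subsetneq B_{i-1}$. In that case choose $v_{i+1}\in B_{i-1}\setminus B_i$ with a neighbor in $B_i$. This ends with an induced path $v_1,\dots,v_m$ whose closed neighborhood meets every big connected set. If $m\le\ell$ we are done.

Otherwise let $Y=\{v_{m-\ell+1},\dots,v_m\}$, and suppose that $G-N[Y]$ has a big component $B$. Then $B$ meets $B_{m-1}$ but is not contained in it. So some $u\in B\setminus B_{m-1}$ has a neighbor in $B_{m-1}$. We have $u\in N[v_i]$ for some $i\le m-\ell$. The connected set $B_{m-1}\cup\{u\}$ touches $v_i$ and $v_m$, but none of $v_{m-\ell+1},\dots,v_{m-1}$. This contradicts Lemma 2.2. ∎

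A set $W$ is *well-linked* if for all $A,B\subseteq W$ with $|A|=|B|$ there are $|A|$ vertex-disjoint paths from $A$ to $B$. We use two classical theorems.

**Theorem 2.4** (Reed [Ree]; see also [HW]). *Every graph $G$ has a well-linked set of size $\operatorname{tw}(G)+1$.*

**Theorem 2.5** (Bourgain [Bou]; see also [LLR]). *There is a constant $C_0$ with the following property. In every pseudometric space with at most $m$ points, $m\geq 2$, there is a random nonempty subset $S$ such that, for all points $x,x'$,*
$$\operatorname{dist}(x,x')\le C_0\log m\cdot\mathbb E\,|\operatorname{dist}(x,S)-\operatorname{dist}(x',S)|.$$

## 3. Routings

### 3.1. Definitions and main properties

Powers of a probability space carry the product measure.

**Definition 3.1.** For real $k>0$, a *$k$-routing* in $G$ consists of a probability space $\Omega$ and an induced path $Q(x,y)$ for each $(x,y)\in\Omega^2$, such that

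- $Q(x,y)$ touches $Q(y,z)$ for all $x,y,z\in\Omega$, and
- for random $(x,y)$, the path $Q(x,y)$ has load at most $1/k$.

**Observation 3.2.** *A graph with a $K_k$ minor has a $(k/2)$-routing.*

*Proof.* Let $\Omega$ be the set of branch sets with the uniform measure, and pick a representative vertex in each branch set. Let $Q(x,y)$ be an induced path within $x\cup y$ joining the representatives of $x$ and $y$. ∎

Treewidth $k$ gives an $\Omega(k/\log k)$-routing by the usual approximate max-flow min-cut argument [LR, FHL]. We follow that argument, and use Lemma 2.3 to replace $\log k$ by $\log\ell$.

**Lemma 3.3.** *There is a constant $C_1$ such that every $\ell$-chordal graph $G$ with $k:=\operatorname{tw}(G)+1\ge2$ has a $k/(C_1\log\ell)$-routing.*

*Proof.* We may assume that $G$ is connected. Let $W$ be a well-linked set of size $k$, with the uniform measure. A *table* $P$ assigns an induced $w$–$w'$ path $P(w,w')$ to each $(w,w')\in W^2$. We show that for every weighting $y\colon V(G)\to\mathbb R_{\ge0}$ of total weight 1, some table satisfies
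$$\mathbb E_{w,w'}\,y(P(w,w'))\le \frac{C_1\log\ell}{k}.\tag{1}$$

This suffices. By the minimax theorem there is then a random table $P$, independent of $w,w'$, for which $P(w,w')$ has load at most $(C_1\log\ell)/k$. Take for $\Omega$ the space of pairs $(w,P)$, and set $Q((w,P),(w',P'))=P(w,w')$.

Fix $y$. Give each edge $uv$ the length $y(u)+y(v)$, and let $\operatorname{dist}$ be the resulting pseudometric. Vertex-disjoint paths have total length at most 2. Hence:

$(\ast)$ Any two subsets of $W$ of equal size can be matched with total distance at most 2.

We first find a small set that is close to $W$ on average. Let $H=\{v:y(v)>8/k\}$. Apply Lemma 2.3 to $G-H$ and $W\setminus H$, obtaining $Y$, and put $Z=H\cup N[Y]$.

Partition $W$ into its intersections with the components of $G-Z$ and the singletons of $W\cap Z$. Each part has size at most $k/2$, so the parts can be divided into two groups of total size at least $k/3$ each. There are at least $k/3$ disjoint paths between the groups, and all of them meet $Z$.

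Fewer than $k/8$ of these paths have weight greater than $8/k$. The others avoid $H$, and so they meet $N[Y]$. As $Y\cap H=\emptyset$, their first vertices form a set $W_0\subseteq W$ of at least $k/5$ vertices, each within distance $32/k$ of $Y$. Split $W$ into five parts of size at most $|W_0|$, and match each part into $W_0$ by $(\ast)$. This gives
$$\sum_{w\in W}\operatorname{dist}(w,Y)\le 5\cdot2+32=42.\tag{2}$$

Let $\pi(w)$ be a vertex of $Y$ nearest to $w$, and let $f\colon V(G)\to\mathbb R$ be 1-Lipschitz. Apply $(\ast)$ to the $\lfloor k/2\rfloor$ vertices of $W$ where $f$ is smallest and the $\lfloor k/2\rfloor$ where it is largest. The total deviation of $f$ on $W$ from its median is therefore at most 2. Thus $\mathbb E|f(w)-f(w')|\le4/k$, and (2) yields
$$\mathbb E|f(\pi(w))-f(\pi(w'))|\le88/k.$$

Apply Theorem 2.5 to $Y$, and use this inequality with $f=\operatorname{dist}(\cdot,S)$. With (2), we obtain
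$$\mathbb E\operatorname{dist}(w,w')\le(84+88C_0\log\ell)/k.$$
Distinct vertices are joined by an induced path whose weight is at most their distance. The one-vertex paths with $w=w'$ contribute at most $1/k^2$ to the expectation. This proves (1). ∎

The paths of a routing may be very long, so Lemma 2.1 alone does not show that they rarely touch. In an $\ell$-chordal graph this is nevertheless the case.

**Lemma 3.4.** *Let $G$ be $d$-degenerate and $\ell$-chordal, and let $B$ be a random induced path of load at most $1/k$. If two independent copies of $B$ touch with probability $p$, then $kp^8\le1440D\ell$.*

*Proof.* Assume $p>0$, and fix a direction for each induced path. If $X$ touches $B$, let $I_r(B,X)$ consist of the first vertex of $B$ in $N[X]$ and the $r-1$ vertices preceding it, or all preceding vertices if there are fewer. Otherwise let $I_r(B,X)=\emptyset$. We use the following fact twice.

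$(\dagger)$ Let $X,Y$ be connected and $r\ge\ell$. If a subpath of $B$ of order at most $r$ touches both sets, then $Y$ touches $I_r(B,X)$ or $X$ touches $I_r(B,Y)$.

To prove it, take $u\in N[X]$ and $v\in N[Y]$ on that subpath. Let $f$ be the first vertex of $B$ in $N[X]$. By symmetry, assume that $B$ meets $N[Y]$ at or before $f$. If $v$ is not after $f$, then $v\in I_r(B,X)$, because $u$ is not before $f$. If $v$ is after $f$, then by Lemma 2.2 the last vertex of $N[Y]$ at or before $f$ lies in $I_r(B,X)$.

*Step 1: shortening one path.* Let $B_0,\dots,B_3$ be independent copies of $B$. By two applications of Cauchy–Schwarz, with probability at least $p^4$ each touches the next, cyclically. Suppose that this happens.

The set $X=B_1\cup B_2\cup B_3$ is then connected, and both $B_1$ and $B_3$ touch $B_0$. List the vertices of $B_0\cap N[X]$ in order. Some single vertex, or some pair of consecutive vertices, of this list touches both $B_i$ and $B_j$ for distinct $i,j\in\{1,2,3\}$. By Lemma 2.2 and $(\dagger)$, the path $B_j$ touches $I_\ell(B_0,B_i)$ for one of the six ordered pairs $(i,j)$.

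Consequently the random set $I=I_\ell(B_0,B_1)$ touches an independent copy of $B$ with probability $q\ge p^4/6$. This set is connected or empty, has at most $\ell$ vertices, and has load at most $1/k$. It remains to prove $k\le40D\ell/q^2$, so suppose otherwise.

*Step 2: shortening the other path.* Let $I,I',B$ be independent, with $I'$ a copy of $I$. Let $\beta$ be the probability, given $I$ and $I'$, that $B$ touches both. By Cauchy–Schwarz, $\mathbb E\beta\ge q^2$.

Fix $I,I'$ with $\beta\ge q^2/2$, and condition on $B$ touching both. Let $R$ be a shortest subpath of $B$ touching both. Its load is at most $2/(q^2k)$, and its only vertices in $N[I\cup I']$ are its ends.

Let $R'$ be an independent copy of $R$. Lemma 2.2, applied to the connected set $I\cup R'\cup I'$, gives
$$|R|\le\ell\,(1+|R\cap N[R']|).$$
By Lemma 2.1,
$$\mathbb E|R|\le\ell+\frac{4D\ell}{q^2k}\,\mathbb E|R|\le\ell+\tfrac1{10}\mathbb E|R|.$$
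Hence $\mathbb E|R|\le2\ell$, and $|R|\le4\ell$ with probability at least $1/2$.

Now remove the conditioning. The pairs $I,I'$ with $\beta\ge q^2/2$ contribute at least $q^2/2$ to $\mathbb E\beta$. So with probability at least $q^2/4$, a subpath of $B$ of order at most $4\ell$ touches both $I$ and $I'$. By $(\dagger)$ and symmetry, $I'$ touches $I_{4\ell}(B,I)$ with probability at least $q^2/8$.

These two sets are independent, so Lemma 2.1 bounds the same probability by $5D\ell/k<q^2/8$. This is a contradiction. ∎

We next trim a routing so that consecutive pieces fit together without chords.

**Lemma 3.5.** *Let $(\Omega,Q)$ be a $k$-routing in an $\ell$-chordal graph, and let $p$ be the probability that two independent paths of the routing touch. Put $\Gamma=\Omega^4$. There are vertex sequences $F(a,b)$, for $a,b\in\Gamma$, with the following properties.*

1. *The set $F(a,b)$ is connected, and it touches $F(b,c)$ for all $c$.*
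2. *For random $(a,b)$, the set $F(a,b)$ is covered by four paths determined by $(a,b)$, each distributed as a random path of the routing.*
3. *With probability at least $1-85p$, a random triple $(a,b,c)$ is* straight*: the concatenation $F(a,b)F(b,c)$ is an induced path, and both of its parts have order at most $\ell$.*

*Proof.* For $a=(x_1,x_2,x_3,x_4)$, let $M(a)$ be a shortest subpath of $Q(x_2,x_3)$ from $N[Q(x_1,x_2)]$ to $N[Q(x_3,x_4)]$.

Given also $b=(x_5,\dots,x_8)$, write $Q_i=Q(x_i,x_{i+1})$. Let $R(a,b)$ be a shortest path from $N[M(a)]$ to $N[M(b)]$ in the connected graph $G[Q_3\cup Q_4\cup Q_5]$. Define $F(a,b)$ as $M(a)$ followed by $R(a,b)$. Properties 1 and 2 are immediate.

Let $c=(x_9,\dots,x_{12})$. Nonconsecutive paths among $Q_1,\dots,Q_{11}$ are independent. Thus all 45 such pairs are anticomplete with probability at least $1-45p$. Assume that they are.

The only vertex of $M(a)$ in $N[Q_3\cup Q_4\cup Q_5]$ is then its last. This vertex is not in $Q_3$: otherwise its predecessor would be in $N[Q_3]$ or, if it has none, $Q_1$ would touch $Q_3$. Likewise, the only vertex of $R(a,b)$ in $N[M(a)]$ is its first. So $M(a)$ and $R(a,b)$ are disjoint, and exactly one edge joins them, from the end of the former to the start of the latter.

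The same argument applies at the other junctions of
$$M(a),\ R(a,b),\ M(b),\ R(b,c).$$
Nonconsecutive members of this list are anticomplete. Their concatenation is therefore an induced path.

Finally, read $x_1,\dots,x_8$ cyclically. With probability at least $1-20p$, all cyclically nonconsecutive pairs among the eight resulting paths are anticomplete. The argument above then shows that $F(a,b)F(b,a)$ is an induced cycle, so $|F(a,b)|\le\ell$. The same holds for $(b,c)$, and property 3 follows. ∎

### 3.2. Main result

**Theorem 3.6.** *There is a constant $C\ge1$ such that every $d$-degenerate $\ell$-chordal graph $G$ satisfies*
$$\operatorname{had}(G)\le Cd\ell\qquad\text{and}\qquad\operatorname{tw}(G)+1\le Cd\ell\log\ell.$$

By Observation 3.2 and Lemma 3.3, this follows from the next statement.

**Theorem 3.7.** *If a $d$-degenerate $\ell$-chordal graph has a $k$-routing, then $k=O(d\ell)$.*

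We isolate the greedy process in a lemma. A *link system* in $G$ consists of:

- a probability space $(\Sigma,\mu)$;
- a nonempty vertex set $S(\sigma)$ for each $\sigma\in\Sigma$;
- a nonempty vertex set $L(\sigma,\tau)$, called a *link*, for each $(\sigma,\tau)\in\Sigma^2$;
- a division of $\Sigma^3$ into *good* and *bad* triples.

We also write $\mu$ for the product measures.

For a sequence $\sigma_0,\dots,\sigma_m$, put $L_0=S(\sigma_0)$ and $L_i=L(\sigma_{i-1},\sigma_i)$ for $i\ge1$. The sequence is a *chain* if any three consecutive terms form a good triple, and $L_i,L_j$ are anticomplete whenever $|i-j|\ge2$. A chain is *open* if the set of $\tau$ for which $L(\sigma_m,\tau)$ is anticomplete to $L_0,\dots,L_{m-1}$ has measure greater than $1/2$.

**Lemma 3.8.** *Let $\varepsilon=10^{-6}$. Suppose that a link system in a $d$-degenerate graph satisfies the following.*

- **(H1)** *A random link has load at most $1/k$.*
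- **(H2)** *A random triple $(\rho,\sigma,\tau)$ is bad with probability at most $\varepsilon$, and $S(\rho)$ touches $L(\sigma,\tau)$ with probability at most $\varepsilon$.*
- **(H3)** *If $(\rho,\sigma,\tau)$ is good, then $|L(\rho,\sigma)|\le\lambda$.*
- **(H4)** *Every open chain $\sigma_0,\dots,\sigma_m$ has $\sum_{i=2}^{m-1}|L_i|\le\lambda$.*

*Then $k\le2\cdot10^5D\lambda$.*

*Proof.* Put $\delta=1/12$, and call the elements of $\Sigma^2$ *arcs*. For a set $A$ of arcs, say that $U\subseteq\Sigma$ is *dense in $A$* if every point of $U$ has an in-neighborhood and an out-neighborhood in $A\cap U^2$ of measure at least $1-\delta$. A union of dense sets is dense. So there is a largest one, $U(A)$, and it is monotone in $A$. Moreover,
$$\mu(\Sigma\setminus U(A))\le8\delta^{-2}\,\mu(\Sigma^2\setminus A).\tag{3}$$
Indeed, let $\eta=\mu(\Sigma^2\setminus A)$. We may assume $\eta\le\delta^2/8$. The points whose in- or out-neighborhood in $A$ has measure less than $1-\delta/2$ have total measure at most $4\eta/\delta\le\delta/2$. The other points form a dense set.

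Let $A^*$ be the set of arcs $(\sigma,\tau)$ such that
$$\mu\{\rho:(\rho,\sigma,\tau)\text{ is bad}\}\le\delta\quad\text{and}\quad\mu\{\rho:(\sigma,\tau,\rho)\text{ is bad}\}\le\delta.$$
By (H2), $\mu(\Sigma^2\setminus A^*)\le24\varepsilon$. By (H3), $|L(e)|\le\lambda$ for every $e\in A^*$.

**The process.** We build a random sequence $\sigma_0,\sigma_1,\dots$ and increasing sets $\mathcal K_t$ of discarded arcs, starting with $\mathcal K_0=\emptyset$. Write
$$U_t=U(A^*\setminus\mathcal K_t),\qquad A_t=(A^*\setminus\mathcal K_t)\cap U_t^2.$$
These sets decrease with $t$. By (3), $\mu(U_0)\ge1-\delta$. Draw $\sigma_0$ from $\mu$ conditioned on $U_0$.

The process is *active at time $t$* if $\sigma_t$ has been drawn and lies in $U_t$. It stops as soon as it is inactive. When it is active at time $t$, we do two things.

1. Obtain $\mathcal K_{t+1}$ by adding to $\mathcal K_t$ the arcs of $A_t$ whose links touch $L_t$.
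2. Call $\tau$ *allowed* if $(\sigma_t,\tau)\in A_t$ and, when $t\ge1$, the triple $(\sigma_{t-1},\sigma_t,\tau)$ is good. Draw $\sigma_{t+1}$ from $\mu$ conditioned on being allowed.

Note that $A_{t+1}$ and $U_{t+1}$ are determined before $\sigma_{t+1}$ is drawn.

Since $\sigma_t\in U_t$ and every chosen arc is in $A^*$, the allowed points have measure at least $1-2\delta=5/6$. As $(6/5)^2<2$, we have:

$(\ddagger)$ Given the past, the next draw equals $\sigma$ with probability at most $2\mu(\sigma)$. The next two draws take place and equal $(\sigma,\tau)$ with probability at most $2\mu(\sigma)\mu(\tau)$.

The links of arcs in $A_t$ are anticomplete to $L_0,\dots,L_{t-1}$. So whenever the process is active at time $t$, the sequence $\sigma_0,\dots,\sigma_t$ is an open chain. The sets $L_0,L_2,L_4,\dots$ are disjoint and nonempty, so the last active time $T$ is bounded. Applying (H4) at time $T$ and adding the three omitted links, we get
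$$\sum_{i=1}^{T+1}|L_i|\le4\lambda.\tag{4}$$

For an arc $e$, let $\mathcal E_t(e)$ be the event that the process is active at time $t$ and $e\in A_{t+1}$. This event is determined by $\sigma_0,\dots,\sigma_t$, and $\mathcal E_{t+1}(e)\subseteq\mathcal E_t(e)$. Set
$$p_t(e)=\Pr[\mathcal E_t(e)],\qquad \Phi=\sum_{t\ge0}\sum_{e\in A^*}\mu(e)\,|L(e)|\,p_t(e).$$
We compare $\Phi$ first with the number of vertices gained, and then with the measure discarded.

**Claim 3.9.** $\Phi\le12\lambda$.

*Proof.* Fix $e=(\sigma,\tau)\in A^*$ and $t\ge0$. Consider the conditions

- (a) $(\sigma_{t+2},\sigma)\in A_{t+2}$;
- (b) $(\sigma_{t+2},\sigma,\tau)$ is good;
- (c) $(\sigma_{t+1},\sigma_{t+2},\sigma)$ is good.

Fix a history up to time $t+1$ in $\mathcal E_{t+1}(e)$. Then $\sigma\in U_{t+2}$, so (a) fails with probability at most $2\delta$ by $(\ddagger)$. Since $e\in A^*$, the same bound holds for (b).

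The pairs $(\rho,\rho')$ with $(\rho',\sigma)\in A^*$ and $(\rho,\rho',\sigma)$ bad have measure at most $\delta$. Hence, given any history up to time $t$ in $\mathcal E_t(e)$, the probability that (a) holds and (c) fails is at most $2\delta$.

It follows that $\mathcal E_{t+2}(e)$, (a), (b) and (c) hold together with probability at least
$$p_{t+2}(e)-6\delta p_t(e)=p_{t+2}(e)-\tfrac12p_t(e).$$
In that event, $\sigma$ is allowed as $\sigma_{t+3}$, by (a) and (c). If it is drawn, the process remains active because $e\in A_{t+3}$, and $\tau$ is then allowed by (b). An allowed point is drawn with probability at least its measure. Therefore
$$\Pr[(\sigma_{t+3},\sigma_{t+4})=e]\ge\mu(e)\bigl(p_{t+2}(e)-\tfrac12p_t(e)\bigr).$$

Summing over $t$, the expected number of times $e$ is chosen is at least $\mu(e)\bigl(\frac12\sum_tp_t(e)-2\bigr)$. Multiply by $|L(e)|$, sum over $e\in A^*$, and use (4). This gives $4\lambda\ge\Phi/2-2\lambda$. ⌟

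**Claim 3.10.** $\mathbb E\,\mu(\mathcal K_{T+1})\le2\varepsilon+52D\lambda/k$.

*Proof.* Let $\kappa_t=\mu(\mathcal K_{t+1}\setminus\mathcal K_t)$ for $t\le T$, and $\kappa_t=0$ otherwise. By (H2) and $(\ddagger)$, $\mathbb E\kappa_0\le2\varepsilon$.

For a set $A$ of arcs, put $w(A)=\sum_{e\in A}\mu(e)|L(e)|$. Apply Lemma 2.1 to two copies of the random set that equals $L(e)$ if the random arc $e$ lies in $A$, and is empty otherwise. It shows that the pairs of arcs of $A$ with touching links have measure at most $2Dw(A)/k$.

For $t\ge1$, the arc $(\sigma_{t-1},\sigma_t)$ and all arcs counted by $\kappa_t$ lie in $A_{t-1}$. This set is known before $\sigma_{t-1}$ is drawn. By $(\ddagger)$, the conditional expectation of $\kappa_t$ at that moment is at most $4Dw(A_{t-1})/k$. Thus $\mathbb E\kappa_1\le4D\lambda/k$, and for $t\ge2$,
$$\mathbb E\kappa_t\le\frac{4D}{k}\sum_{e\in A^*}\mu(e)\,|L(e)|\,p_{t-2}(e).$$
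Sum over $t$ and apply Claim 3.9. ⌟

If the process is active at time $t$, then $\sigma_{t+1}\in U_t$. So the conditional probability of becoming inactive at time $t+1$ is at most $2\mu(U_t\setminus U_{t+1})$. The process always stops. Summing over $t$, and using (3) and Claim 3.10, we obtain
$$1\le2\,\mathbb E\,\mu(\Sigma\setminus U_{T+1})\le2304\,(26\varepsilon+52D\lambda/k).$$
Hence $k\le2\cdot10^5D\lambda$. ∎

To obtain a cycle, we grow a path from both ends at once and finally join the two ends.

*Proof of Theorem 3.7.* Let $p$ be the probability that two independent paths of the routing touch. If $p>10^{-9}$, then Lemma 3.4 gives $k=O(D\ell)$. So assume $p\le10^{-9}$, and take $\Gamma$ and $F$ from Lemma 3.5.

Define a link system on $\Sigma=\Gamma^2$ by
$$S\bigl((a,a')\bigr)=F(a',a),\qquad L\bigl((a,a'),(b,b')\bigr)=F(a,b)\cup F(b',a').$$
Declare $((a,a'),(b,b'),(c,c'))$ good if $(a,b,c)$ and $(c',b',a')$ are straight and the two resulting induced paths are anticomplete.

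A random link has load at most $8/k$. A random triple is bad with probability at most $(2\cdot85+64)p$. A random set $S(\sigma)$ touches an independent link with probability at most $32p$. So (H1)–(H3) hold with $k/8$ in place of $k$ and with $\lambda=2\ell$.

For (H4), let $(a_0,a_0'),\dots,(a_m,a_m')$ be an open chain with $m\ge3$. Let $B$ be the set of $z\in\Gamma$ such that $F(a_m,z)$ is anticomplete to $L_0,\dots,L_{m-1}$. Define $B'$ in the same way using $F(z,a_m')$. The chain is open, so $B\times B'$ has measure greater than $1/2$. Each of $B,B'$ therefore has measure greater than $1/2$, and we can choose $z\in B\cap B'$.

The concatenation
$$P=F(a_0,a_1)F(a_1,a_2)\cdots F(a_{m-1},a_m)$$
is an induced path, because consecutive triples are straight and nonconsecutive pieces are anticomplete. Let $X$ be the union of
$$F(a_m,z),\ F(z,a_m'),\ F(a_m',a_{m-1}'),\ \dots,\ F(a_1',a_0'),\ F(a_0',a_0).$$
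Each of these sets touches the next, so $X$ is connected. It touches the first and last pieces of $P$. It is anticomplete to all the other pieces, by the choice of $z$ and the definitions of chains and good triples. By Lemma 2.2, those other pieces have at most $\ell$ vertices in total.

The same argument applies to the path $F(a_m',a_{m-1}')\cdots F(a_1',a_0')$. Hence $\sum_{i=2}^{m-1}|L_i|\le2\ell$, which is (H4). Lemma 3.8 now gives $k=O(D\ell)$. ∎

### 3.3. Application to graphs excluding a biclique

In a $K_{s,t}$-free graph the treewidth is superlinear in the degeneracy. Theorem 3.6 therefore bounds both parameters.

**Corollary 3.11.** *There is a constant $C'$ such that, for $2\le s\le t$, every $K_{s,t}$-free $\ell$-chordal graph has degeneracy at most $t(C'\ell\log\ell)^{s-1}$ and treewidth less than $t(C'\ell\log\ell)^s$.*

*Proof.* We may assume that the degeneracy $d$ is positive. Put $k=\operatorname{tw}(G)+1$ and $\Lambda=C\ell\log\ell$, so that $k\le d\Lambda$.

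We first find a subgraph with at most $3k$ vertices and average degree at least $d/2$. Let $H$ be a subgraph of minimum degree $d$. If $H$ has at most $3k$ vertices, it will do. Otherwise take a nice tree-decomposition of $H$ of width less than $k$. For a node $x$, let $S_x$ be the set of vertices that appear below $x$ but not in its bag. At a lowest node with $|S_x|\ge k$ we have $|S_x|\le2k$. The set $S_x$ together with the bag of $x$ contains $N_H[S_x]$, and so induces the required subgraph.

By the Kővári–Sós–Turán theorem [KST], a $K_{s,t}$-free graph on $n$ vertices has average degree at most $t^{1/s}n^{1-1/s}+s$. Hence
$$d/2\le t^{1/s}(3d\Lambda)^{1-1/s}+s.$$
Thus $d<4s$ or $d\le4^st(3\Lambda)^{s-1}$. In both cases $d\le t(48\Lambda)^{s-1}$. The bound on treewidth follows from $k\le d\Lambda$. ∎

We now return to graphs with a long path. An *induced minor* is obtained by deleting vertices and contracting edges. The proof below iterates the stretch argument of [DER], and uses Corollary 3.11 to make the resulting structure induced.

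**Corollary 3.12.** *Fix $s,t\ge2$. If a $K_{s,s}$-free graph $G$ has no $K_{t,t}$ induced minor and has a path $P$ of order $n$, then it has an induced path of order $(\log n)^{\Omega(1)}$.*

*Proof.* Suppose that $G$ has no induced path of order $\ell\ge3$. By Corollary 3.11, $k:=\operatorname{tw}(G)+1\le\ell^{O(s)}$. Let $m$ be the Ramsey number $R(2s,t)$, and let $N=2tk$. It suffices to prove $n<N^{(2\ell)^m}$, since then $\log n=O(\ell^{m+1})$. Suppose otherwise.

For $j=0,\dots,m$, we find distinct vertices $u_1,\dots,u_j$, a subpath $J$ of $P$ avoiding them, and a real $\theta\ge1$ such that

- $|J|/\theta\ge N^{(2\ell)^{m-j}}$, and
- each $u_i$ has a neighbor in every subpath of $J$ of order at least $\theta$.

For $j=0$, take $J=P$ and $\theta=1$.

Given these objects for $j<m$, put $x=(|J|/\theta)^{1/\ell}\ge4$ and $J_1=J$. Let $v_i$ be the first vertex of $J_i$. If $J_i-v_i$ has a subpath of order at least $|J_i|/x$ containing no neighbor of $v_i$, take a maximal such subpath. Add the vertex preceding it to form $J_{i+1}$.

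The vertices $v_1,v_2,\dots$ form an induced path, so this stops at some $i<\ell$. Set
$$u_{j+1}=v_i,\qquad J'=J_i-v_i,\qquad\theta'=|J_i|/x.$$
Then $\theta'\ge|J|/x^i\ge\theta$ and $|J'|/\theta'\ge x-1\ge\sqrt x$. So $J'$ and $\theta'$ satisfy both conditions for $j+1$.

When $j=m$, the path $J$ contains $tk$ disjoint subpaths of order $\lceil\theta\rceil$. Contract each of them and delete all other vertices. The resulting minor has treewidth less than $k$, so it is $k$-colorable. Hence $t$ of the subpaths are pairwise anticomplete. As $G$ has no $K_{2s}$, some $t$ of the vertices $u_i$ are pairwise nonadjacent. These vertices and subpaths give a $K_{t,t}$ induced minor, a contradiction. ∎

## 4. Lower bounds

**Proposition 4.1.** *For all $d\ge2$ and $\ell\ge6$, some $d$-degenerate $\ell$-chordal graph $G$ satisfies*
$$\operatorname{tw}(G)+1\ge\operatorname{had}(G)\ge\left\lfloor\frac{d+1}3\right\rfloor\left\lfloor\frac\ell2\right\rfloor.$$

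*Proof.* Let $q$ and $m$ be the first and second factors on the right. Subdivide each edge of $K_m$ once. Then replace every vertex by a clique of order $q$, and every edge by a complete bipartite graph.

Vertices arising from subdivision vertices have degree $3q-1\le d$, and deleting them leaves disjoint copies of $K_q$. So $G$ is $d$-degenerate. An induced cycle of order at least 4 uses at most one vertex from each clique, so its order is at most $2m\le\ell$.

Start one branch set at each vertex of the $m$ original cliques. For vertices $u<v$ of $K_m$ and $1\le i\le q$, add the $i$-th vertex of the clique on the edge $uv$ to the $i$-th branch set at $u$. The resulting $qm$ sets are disjoint, connected and pairwise adjacent. ∎

For Corollary 3.11, we use the same random graph as [HMMS]. Fix $t>s\ge2$, and take $G(n,p)$ with $p=n^{-1/s-1/t}$. By the first moment method, it is $K_{s,t}$-free with probability at least $3/4$. With high probability it has average degree $\Theta(pn)$, independence number $O(p^{-1}\log n)$, and treewidth $\Omega(n)$.

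Such a graph is $\ell$-chordal for some $\ell=n^{1/s+1/t+o(1)}$. Its treewidth is then $\ell^{st/(s+t)-o(1)}$, and its average degree is $\ell^{st/(s+t)-1-o(1)}$. As $t\to\infty$, these exponents tend to $s$ and $s-1$.

## 5. Discussion

We do not know whether the factor $\log\ell$ in Theorem 3.6 is necessary, and we conjecture that $\operatorname{tw}(G)=O(d\ell)$. The logarithm enters only in Lemma 3.3, where it cannot be avoided. Indeed, a cubic expander on $n$ vertices has linear treewidth, but its $k$-routings have $k=O(n/\log n)$.

Expanders do satisfy the conjecture, by the bound $O(\Delta\ell)$ of [KLNS, Sey]. That bound comes from an adaptive path construction, whereas Lemma 3.8 relies on independent choices. A proof of the conjecture may need to combine the two.
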